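\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\bbN}{{\mathbb N}}

\begin{document}

\title[Spectral asymptotics via finite blocks]{Spectral asymptotics for sign-indefinite LCM matrices via finite blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $[n,m]$ be the least common multiple of $n$ and $m$, and let
$$
E=\left\{\frac{[n,m]^t}{(nm)^{(\rho+t)/2}}\right\}_{n,m=1}^\infty,
\qquad t>0,\quad \rho>t+1.
$$
Hilberdink and Pushnitski proved that the $n$th positive eigenvalues of $E$ and of $-E$ are both asymptotic to $\varkappa n^{-(\rho-t)}$, with one constant $\varkappa>0$. We give a short proof of this theorem by comparing $E$ with a direct sum of scalar multiples of a single finite matrix. The tools are Smith's factorisation, Weyl's inequalities and the prime number theorem. The argument also gives an explicit lower bound for $\varkappa$.
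\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Introduction}
Write $(n,m)$ and $[n,m]$ for the greatest common divisor and the least common multiple of $n,m\in\bbN$. The study of matrices built from these quantities began with Smith's evaluation \cite{Smith} of $\det\{(n,m)\}_{n,m=1}^N$. His method was to write a function of $(n,m)$ as a sum over the common divisors of $n$ and $m$. This amounts to a triangular factorisation of the matrix, which is now a standard tool in the finite-dimensional theory; see \cite{BeL}. For example, Haukkanen and T\'oth \cite{HT} use it to count the positive and negative eigenvalues of finite power LCM matrices.

In this note we apply Smith's method to the infinite matrix $E=\{E_{n,m}\}_{n,m=1}^\infty$ on $\ell^2(\bbN)$, where
\begin{equation}
E_{n,m}=\frac{[n,m]^t}{(nm)^{(\rho+t)/2}}=\frac{(n,m)^{-t}}{(nm)^{\alpha/2}},
\qquad \alpha:=\rho-t.
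\label{a1}
\end{equation}
Our standing assumption is
\begin{equation}
t>0,\qquad \alpha>1.
\label{a2}
\end{equation}

\subsection{Background: the tensor product approach}
The eigenvalue asymptotics of $E$ were found by Hilberdink and Pushnitski, first in the positive definite case $t<0$ \cite{HP1} and then in the case \eqref{a2} \cite{HP2}. The proof in \cite{HP2}, which is the only one known to us, regards $E$ as a tensor product over all primes $p$ of the infinite matrices $E_p=\{E_{p^j,p^k}\}_{j,k=0}^\infty$. It has three stages. The spectrum of $E_p$ is estimated as $p\to\infty$ by perturbation theory. The eigenvalues of $E$ are then expressed as infinite products of those of the $E_p$; this is a theorem from \cite{HP1}, whose proof requires eigenvector estimates and the construction of a diagonalising unitary operator. Finally, two spectral zeta functions are continued analytically and the Wiener--Ikehara theorem is applied.

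The proof below needs none of these stages. In particular, it does not use the matrices $E_p$ or any formula for the eigenvalues of $E$.

\subsection{Main result}
We prove the following two statements, which are Theorems~1.2 and~1.3 of \cite{HP2}. There they are expressed through the parameters $\tau=-t$ and $\sigma=-(\rho+t)/2$, in terms of which \eqref{a2} reads $\tau<0$, $\tau-\sigma>1/2$.

\begin{theorem}\label{thm.a1}
Under the assumption \eqref{a2}, the operator $E$ is compact, self-adjoint and injective, and it has infinitely many eigenvalues of each sign.
\end{theorem}

For a compact self-adjoint operator $A$, let $\lambda_1^\pm(A)\geq\lambda_2^\pm(A)\geq\cdots$ be the positive eigenvalues of $\pm A$, repeated according to multiplicity and followed by zeros if there are only finitely many.

\begin{theorem}\label{thm.a2}
Under the assumption \eqref{a2}, there is a constant $\varkappa=\varkappa(\rho,t)\in(0,\infty)$ such that
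$$
\lim_{n\to\infty}n^{\rho-t}\lambda_n^+(E)=\lim_{n\to\infty}n^{\rho-t}\lambda_n^-(E)=\varkappa .
$$
\end{theorem}

\textbf{Discussion:}
\begin{enumerate}
\item
Let $\ell$ be the Liouville function, i.e.\ the completely multiplicative function with $\ell(p)=-1$ for all primes $p$. We use the prime number theorem once, in the form
\begin{equation}
\sum_{n\leq x}\ell(n)=o(x),\quad x\to\infty.
\label{a3}
\end{equation}
(See \cite[Section 4]{Diamond} for the same estimate for the M\"obius function $\mu$, and note that $\ell(n)=\sum_{r^2\mid n}\mu(n/r^2)$.) This is no more than is used in \cite{HP2}. That paper relies on the Wiener--Ikehara theorem and on $\zeta(1+iy)\neq0$, which give \eqref{a3} at once when applied to $\sum_n(1+\ell(n))n^{-s}=\zeta(s)+\zeta(2s)/\zeta(s)$.
\item
We obtain $\varkappa$ as a limit of quantities attached to finite submatrices of $E$, together with the lower bound \eqref{d3}. In Section~\ref{sec.e} we also recover its representation as a product over primes.
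\item
We do not address the refinement of the error term sketched in \cite[Section 5]{HP2}.
\end{enumerate}

\subsection{Notation}
The standard basis of $\ell^2(\bbN)$ is $\{e_n\}_{n=1}^\infty$, and $uv^*$ is the operator $\jap{\cdot,v}u$. The singular values of a compact operator $A$ are $s_1(A)\geq s_2(A)\geq\cdots$, and $\norm{A}_1=\sum_n s_n(A)$ is the trace norm. Thus $\norm{uv^*}_1=\norm{u}\norm{v}$ and $s_n(A)\leq\norm{A}_1/n$. The letter $p$ always denotes a prime, $\phi$ is Euler's function, and $C$ stands for constants that depend only on $\alpha$ and $t$.

\section{The strategy of proof}\label{sec.b}

We begin with Smith's identity. Let $g$ be the multiplicative function with
\begin{equation}
g(p^j)=p^{-jt}-p^{-(j-1)t}=-(1-p^{-t})p^{-(j-1)t},\quad j\geq1.
\label{b1}
\end{equation}
Then $0<\abs{g(d)}\leq1$ and $\sum_{d\mid n}g(d)=n^{-t}$, so by \eqref{a1}
\begin{equation}
E_{n,m}=(nm)^{-\alpha/2}\sum_{d\mid n,\ d\mid m}g(d).
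\label{b2}
\end{equation}
Equivalently,
\begin{equation}
E=\sum_{d=1}^\infty d^{-\alpha}g(d)\,v_dv_d^*,
\qquad
v_d=\sum_{k=1}^\infty k^{-\alpha/2}e_{kd}.
\label{b3}
\end{equation}
Since $\norm{v_d}^2=\zeta(\alpha)$ and $\alpha>1$, the series for $E$ converges in the trace norm. Hence $E$ is compact and self-adjoint.

Next we define the model operator. For $Q\in\bbN$, consider the finite matrix
$$
A_Q=\{E_{a,b}\}_{a\mid Q,\ b\mid Q}
$$
and the sets
$$
I_m=\{am: a\mid Q\},\qquad (m,Q)=1.
$$
These sets are disjoint, because $a=(am,Q)$. Let $F_Q$ be the block diagonal matrix which has the block $\ell(m)m^{-\alpha}A_Q$ on each $I_m$:
$$
[F_Q]_{am,bm}=\ell(m)m^{-\alpha}E_{a,b}\qquad (a\mid Q,\ b\mid Q,\ (m,Q)=1),
$$
all other entries being zero. It is a compact self-adjoint operator on $\ell^2(\bbN)$. Half of its blocks carry each sign, so its spectrum is asymptotically symmetric whatever the eigenvalues of $A_Q$ may be.

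\begin{lemma}\label{lma.b1}
For every $Q$ and for both signs,
\begin{equation}
\lim_{n\to\infty}n^\alpha\lambda_n^\pm(F_Q)=\varkappa_Q:=\Bigl(\frac{\phi(Q)}{2Q}\sum_k s_k(A_Q)^{1/\alpha}\Bigr)^{\alpha}.
\label{b4}
\end{equation}
\end{lemma}

A term by term comparison with \eqref{b3} will show that $F_Q$ is close to $E$ when $Q$ is highly divisible.

\begin{lemma}\label{lma.b2}
Let $\delta=\min\{1,t,(\alpha-1)/2\}$. If $K\in\bbN$ and $Q$ is a multiple of $(K!)^4$, then
$$
s_n(E-F_Q)\leq CK^{-\delta}n^{-\alpha},\quad n\geq1.
$$
\end{lemma}

We prove the lemmas in Section~\ref{sec.c}. In Section~\ref{sec.d} we let $K\to\infty$ and use Smith's determinant to see that the limiting constant is not zero. The passage to the limit is the asymptotic perturbation argument of Birman and Solomyak \cite{BS70}, which we reproduce in full. Treating the small primes exactly and the large ones on average is a familiar device in number theory; compare Dressler's elementary count \cite{Dressler} of the integers with $\phi(n)\leq x$.

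\section{Proof of Lemmas~\ref{lma.b1} and \ref{lma.b2}}\label{sec.c}

\subsection{Weyl's inequalities}
We recall two consequences of the min-max principle; see \cite[Chapters 9 and 11]{BS}. First, passing to a submatrix does not increase any singular value. Second, for compact self-adjoint $A$, $B$ and for $n,k\geq1$,
\begin{align}
s_{n+k-1}(A+B)&\leq s_n(A)+s_k(B),
\label{c1}
\\
\lambda^\pm_{n+k-1}(A+B)&\leq\lambda^\pm_n(A)+s_k(B).
\label{c2}
\end{align}

\subsection{The spectrum of $F_Q$: the proof of Lemma~\ref{lma.b1}}
For $\eta=\pm1$, inclusion-exclusion and \eqref{a3} give
\begin{align*}
\#\{m\leq x: (m,Q)=1,\ \ell(m)=\eta\}
&=\sum_{c\mid Q}\mu(c)\sum_{n\leq x/c}\frac{1+\eta\,\ell(c)\ell(n)}{2}
\\
&=\frac{\phi(Q)}{2Q}\,x+o(x).
\end{align*}
The non-zero eigenvalues of $F_Q$ are the numbers $\ell(m)m^{-\alpha}\nu$, where $(m,Q)=1$ and $\nu$ runs over the non-zero eigenvalues of $A_Q$, with multiplicity. The inequality $\pm\ell(m)m^{-\alpha}\nu\geq x^{-\alpha}$ prescribes the value of $\ell(m)$ and requires $m\leq\abs{\nu}^{1/\alpha}x$. Summing over the finitely many $\nu$, we get
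$$
\#\{n:\lambda_n^\pm(F_Q)\geq x^{-\alpha}\}=\varkappa_Q^{1/\alpha}x+o(x),\quad x\to\infty,
$$
which is equivalent to \eqref{b4}. \qed

\subsection{Comparison of $E$ and $F_Q$: the proof of Lemma~\ref{lma.b2}}

\emph{Step 1: expansion of the difference.}
For $d=am$ with $a\mid Q$ and $(m,Q)=1$, put
$$
h(d)=g(a)\ell(m),\qquad u_d=\sum_{k:\ ka\mid Q}k^{-\alpha/2}e_{kd};
$$
thus $u_d$ is the restriction of $v_d$ to $I_m$. For all other $d$, put $h(d)=0$ and $u_d=0$. Applying \eqref{b2} to the entries of $A_Q$, we see that the block of $F_Q$ on $I_m$ equals $\sum_{d\in I_m}d^{-\alpha}h(d)u_du_d^*$. Therefore
$$
E-F_Q=\sum_{d=1}^\infty d^{-\alpha}R_d,\qquad R_d=g(d)v_dv_d^*-h(d)u_du_d^* .
$$
Each $R_d$ is self-adjoint and has rank at most two. Since $\abs{g},\abs{h}\leq1$ and $\norm{u_d}^2\leq\norm{v_d}^2=\zeta(\alpha)$, we have
\begin{equation}
\norm{R_d}_1\leq C
\quad\text{ and }\quad
\norm{R_d}_1\leq C\bigl(\abs{g(d)-h(d)}+\norm{v_d-u_d}\bigr).
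\label{c3}
\end{equation}

\emph{Step 2: $R_d$ is small on average.}
We claim that
\begin{equation}
S(x):=\sum_{d\leq x}\norm{R_d}_1\leq CK^{-\delta}x\quad\text{ for all } x>0.
\label{c4}
\end{equation}
Write $d=r^2q$ with $q$ squarefree. The number of $d\leq x$ with $r>K$ is at most $\sum_{r>K}x/r^2\leq x/K$; for these $d$ we use the first bound in \eqref{c3}.

Suppose $r\leq K$, and write $d=am$ with $a=r^2\cdot(q,Q)$ and $m=q/(q,Q)$. Then $m$ is squarefree and coprime to $Q$, so its prime factors exceed $K$. Moreover, $ka\mid Q$ for every $k\leq K$. Indeed, a prime $p\leq K$ divides each of the four factors $k$, $r$, $r$, $(q,Q)$ of $ka$ at most as often as it divides $K!$, while a prime $p>K$ can divide only the last factor. It follows that
$$
\norm{v_d-u_d}^2\leq\sum_{k>K}k^{-\alpha}\leq CK^{1-\alpha}.
$$
Also, by \eqref{b1}, $g(d)=g(a)g(m)=h(d)\prod_{p\mid m}(1-p^{-t})$, whence
$$
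\abs{g(d)-h(d)}\leq\sum_{p\mid d,\ p>K}p^{-t}.
$$
For these $d$ we use the second bound in \eqref{c3}. At most $x/p$ integers $d\leq x$ are divisible by $p$, so altogether
$$
S(x)\leq Cx\Bigl(K^{-1}+K^{(1-\alpha)/2}+\sum_{p>K}p^{-1-t}\Bigr),
$$
and \eqref{c4} follows.

\emph{Step 3: singular values.}
Given $n$, split $E-F_Q=X+Y$, where $X=\sum_{d\leq n/4}d^{-\alpha}R_d$. Then $X$ has rank $j\leq n/2$. Writing $d^{-\alpha}=\alpha\int_d^\infty x^{-\alpha-1}dx$ and using \eqref{c4}, we obtain
$$
\norm{Y}_1\leq\sum_{d>n/4}d^{-\alpha}\norm{R_d}_1
\leq\alpha\int_{n/4}^\infty S(x)x^{-\alpha-1}dx\leq CK^{-\delta}n^{1-\alpha}.
$$
Since $s_{j+1}(X)=0$, inequality \eqref{c1} gives
$$
s_n(E-F_Q)\leq s_{n-j}(Y)\leq \frac2n\norm{Y}_1\leq CK^{-\delta}n^{-\alpha},
$$
as required. \qed

\section{Proof of Theorems~\ref{thm.a1} and \ref{thm.a2}}\label{sec.d}

\subsection{Passing to the limit}\label{sec.d1}
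For each $K$, choose any multiple $Q=Q(K)$ of $(K!)^4$. Fix $\theta\in(0,1)$ and let $k=\lceil\theta n\rceil$. By \eqref{c2},
$$
\lambda^\pm_{n+k-1}(F_Q)-s_k(E-F_Q)\leq\lambda_n^\pm(E)\leq\lambda^\pm_{n-k+1}(F_Q)+s_k(E-F_Q).
$$
Multiply by $n^\alpha$ and let $n\to\infty$. Lemmas~\ref{lma.b1} and \ref{lma.b2} yield
\begin{align*}
\liminf_{n\to\infty}n^\alpha\lambda_n^\pm(E)&\geq(1+\theta)^{-\alpha}\varkappa_Q-CK^{-\delta}\theta^{-\alpha},
\\
\limsup_{n\to\infty}n^\alpha\lambda_n^\pm(E)&\leq(1-\theta)^{-\alpha}\varkappa_Q+CK^{-\delta}\theta^{-\alpha}<\infty.
\end{align*}
Letting first $K\to\infty$ and then $\theta\to0$, we arrive at
$$
\limsup_{K\to\infty}\varkappa_{Q(K)}
\leq\liminf_{n\to\infty}n^\alpha\lambda_n^\pm(E)
\leq\limsup_{n\to\infty}n^\alpha\lambda_n^\pm(E)
\leq\liminf_{K\to\infty}\varkappa_{Q(K)}.
$$
So all four quantities are equal and finite. Thus, for both signs,
\begin{equation}
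\lim_{n\to\infty}n^\alpha\lambda_n^\pm(E)=\lim_{K\to\infty}\varkappa_{Q(K)}=:\varkappa\in[0,\infty).
\label{d1}
\end{equation}

\subsection{Smith's determinant: the constant $\varkappa$ is positive}
The singular values of $E$ are obtained by merging the two sequences $\lambda_n^\pm(E)$, so \eqref{d1} implies $n^\alpha s_n(E)\to2^\alpha\varkappa$.

By \eqref{b3}, we have $\{E_{n,m}\}_{n,m=1}^N=VDV^*$, where $D$ is diagonal with entries $d^{-\alpha}g(d)$, $d\leq N$, and the columns of $V$ are the truncations of $v_1,\dots,v_N$. The matrix $V$ is triangular with ones on the diagonal. The modulus of a determinant is the product of the singular values, and so
\begin{equation}
\prod_{n\leq N}n^\alpha s_n(E)\geq (N!)^\alpha\abs{\det(VDV^*)}=\prod_{d\leq N}\abs{g(d)}.
\label{d2}
\end{equation}
By \eqref{b1}, the right hand side equals
$$
\prod_p(1-p^{-t})^{\lfloor N/p\rfloor}\,p^{-t(\lfloor N/p^2\rfloor+\lfloor N/p^3\rfloor+\cdots)},
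$$
and removing the integer parts only decreases it. Taking $N$th roots in \eqref{d2} and letting $N\to\infty$, we find
\begin{equation}
2^\alpha\varkappa\geq\prod_p(1-p^{-t})^{1/p}\,p^{-t/(p^2-p)}>0;
\label{d3}
\end{equation}
the product is positive because $\sum_p p^{-1-t}$ and $\sum_p p^{-2}\log p$ converge. This completes the proof of Theorem~\ref{thm.a2}. It also shows that $E$ has infinitely many eigenvalues of each sign.

\subsection{$E$ is injective}
This is all that remains of Theorem~\ref{thm.a1}. Let $E\xi=0$ with $\xi\in\ell^2(\bbN)$. The sequence $y_n=n^{-\alpha/2}\xi_n$ is absolutely summable by the Cauchy--Schwarz inequality. Put $z_d=\sum_k y_{kd}$. By \eqref{b2}, $\sum_{d\mid n}g(d)z_d=0$ for every $n$. Since $g$ has no zeros, induction on $n$ shows that $z_n=0$ for all $n$. Now the usual sieve gives, for every $d$,
$$
0=\sum_{c\mid K!}\mu(c)z_{cd}=\sum_{k:\ (k,K!)=1}y_{kd}\to y_d,\quad K\to\infty,
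$$
because every $k\neq1$ in the last sum exceeds $K$. Hence $\xi=0$. \qed

\section{Connection with the product formula for $\varkappa$}\label{sec.e}

Both theorems are now proved. We finish by identifying the limit \eqref{d1} with the infinite product found in \cite{HP2}.

For $Q=\prod_p p^{j_p}$, the matrix $A_Q$ is the Kronecker product of the finite matrices $A_{p^{j_p}}$, $p\mid Q$. So \eqref{b4} can be written as
$$
2\varkappa_Q^{1/\alpha}=\prod_{p\mid Q}\Bigl\{\Bigl(1-\frac1p\Bigr)\sum_k s_k(A_{p^{j_p}})^{1/\alpha}\Bigr\}.
$$
The $A_{p^j}$ are the top left corners of $E_p$, which is compact as a submatrix of $E$. Hence $s_k(A_{p^j})$ increases to $s_k(E_p)$ as $j\to\infty$. Take $Q=(K!)^j$ with $j\geq4$. As the choice of $Q(K)$ in \eqref{d1} was arbitrary, $\varkappa_Q\to\varkappa$ as $K\to\infty$ uniformly in $j$. We may therefore let $j\to\infty$ first, by monotone convergence, and then let $K\to\infty$. This gives
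$$
\varkappa=2^{-\alpha}\prod_p\Bigl\{\Bigl(1-\frac1p\Bigr)\sum_{k=1}^\infty s_k(E_p)^{1/\alpha}\Bigr\}^{\alpha},
$$
which is the constant denoted by $\bigl(\frac12\widetilde f(1/(\rho-t))\bigr)^{\rho-t}$ in \cite[Section 4.3]{HP2}. (In the last display of that section in the arXiv version, the exponents $\alpha$ and $1/\alpha$ around the sum have been cancelled; the two displays preceding it give the formula above.)

\end{document}
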